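\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{indentfirst}
\usepackage[hmargin=3.6cm,vmargin=3.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{prf}{Proof}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\fc}{{:\ }}
\newcommand{\tb}{\textbf}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Int}{Int}

\title{Symplectic homogenization and the Calabi quasi-state: a comparison on one level set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Monzner and Zapolsky: on an equatorial annulus in the sphere, the Calabi quasi-state agrees with Viterbo's symplectic homogenization at zero exactly when the annulus takes up at most half of the total area. The proof examines a single regular level set of a function. It needs neither topological measures nor a representation theorem.
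\end{abstract}

\renewcommand{\labelenumi}{(\roman{enumi})}

\section{Introduction and results}

A neighborhood of the zero section of $T^*S^1$ can also be viewed as a neighborhood of the equator of $S^2$. Two non-linear functionals therefore act on the functions supported in it, one given by symplectic homogenization \cite{Viterbo} and the other by the Calabi quasi-state \cite{EP}. Answering a question of Polterovich in this dimension, Monzner and Zapolsky \cite{MZ} determined when they agree. They represent both functionals by topological measures and then compare the measures. Here we obtain their theorem directly, by showing that no nonzero regular value of a function can lie strictly between the two numbers assigned to it.

Throughout, $C_c(X)$ denotes the compactly supported continuous functions on $X$, with the uniform norm $\|\cdot\|$. Circles and disks are smoothly embedded, and disks are closed. We take $S^1=\R/\Z$ and $T^*S^1=S^1(q)\times\R(p)$, with the form $dp\wedge dq$ and the zero section $Z=S^1\times\{0\}$. For $r\in(0,\infty]$ put $U_r=S^1\times(-r,r)$. The sphere has area $1$.

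\subsection{The functionals}\label{section_functionals}

Let $\cH\fc C_c(T^*S^1)\to C_c(\R)$ be the homogenization operator, put $\eta_0(f)=\cH(f)(0)$, and let $\zeta\fc C(S^2)\to\R$ be the Calabi quasi-state. We use only their basic properties, which are due to Viterbo \cite{Viterbo} for $\eta_0$ and to Entov and Polterovich \cite[Theorem 3.1 and Section 6]{EP} for $\zeta$. Both $\rho=\eta_0$ and $\rho=\zeta$ satisfy:
\begin{itemize}
\item \tb{(Monotonicity)} $f\leq g$ implies $\rho(f)\leq\rho(g)$;
\item \tb{(Lipschitz continuity)} $|\rho(f)-\rho(g)|\leq\|f-g\|$;
\item \tb{(Strong quasi-additivity)} $\rho(f+g)=\rho(f)+\rho(g)$ for smooth $f,g$ with $\{f,g\}=0$.
\end{itemize}
Each has two further properties:
\begin{itemize}
\item \tb{(Invariance)} $\eta_0(f\circ\psi)=\eta_0(f)$ whenever $\psi$ is the time-one map of a compactly supported Hamiltonian isotopy;
\item \tb{(Lagrangian)} $\eta_0(f)=c$ if $f$ equals the constant $c$ on $Z$;
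\item \tb{(Normalization)} $\zeta(c)=c$ for constants $c$;
\item \tb{(Vanishing)} $\zeta(f)=0$ if the support of $f$ is displaced from itself by a Hamiltonian diffeomorphism.
\end{itemize}

\subsection{The comparison}

For $r\in(0,\frac12]$ let $j\fc U_r\to S^2$ be any symplectic embedding taking $Z$ to the equator. Given $f\in C_c(U_r)$, write $j_!f$ for $f\circ j^{-1}$ extended by zero, and put $\zeta_r(f)=\zeta(j_!f)$.

\begin{thm}[{Monzner--Zapolsky \cite[Theorem 1.4]{MZ}}]\label{thm_main}
The equality $\eta_0(f)=\zeta_r(f)$ holds for all $f\in C_c(U_r)$ if and only if $r\leq\frac14$.
\end{thm}

We derive this from a uniqueness statement. Orient each non-contractible circle $C\subset T^*S^1$ so that $\int_Cdq=1$, and put $l(C)=\int_Cp\,dq$. An \emph{exact circle} is a non-contractible circle with $l(C)=0$.

\begin{defin}\label{def_admissible}
A functional $\rho\fc C_c(U_r)\to\R$ is \emph{admissible} if
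\begin{enumerate}
\item \tb{(Continuity)} it is continuous in the uniform norm;
\item \tb{(Circles)} $\min_Lf\leq\rho(f)\leq\max_Lf$ for every $f$ and every exact circle $L\subset U_r$;
\item \tb{(Disks)} $\rho(f)=\rho(g)$ whenever $f,g$ are smooth, $f=g$ outside a disk $D\subset U_r$, and $g$ is constant on $D$.
\end{enumerate}
\end{defin}

\begin{prop}\label{prop_unique}
For each $r\in(0,\infty]$ there is at most one admissible functional on $C_c(U_r)$.
\end{prop}

\noindent This is proved in section \ref{section_unique}. In section \ref{section_main} we check that both functionals are admissible when $r\leq\frac14$, and exhibit a function on which they differ when $r>\frac14$.

\begin{rem}
The proof in \cite{MZ} starts from Aarnes's representation theorem \cite{Aarnes} and extends it to locally compact spaces. It then uses the fact that a topological measure is determined by its values on subsurfaces \cite{Z_genus}, computes these values for $\eta_0$, and compares them with the known formula for the topological measure of $\zeta$. None of these steps is used below, and neither is the simplicity of $\zeta$. The comparison is also treated in Monzner's thesis \cite{Monzner}. We know of no earlier proof that avoids topological measures.
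\end{rem}

\begin{rem}
Several ingredients come from earlier work. `Circles' says that exact circles are heavy and superheavy in the sense of \cite{EP_rigid}, and `Disks' is a form of the partial additivity of \cite{EP}; for cotangent bundles see \cite{MVZ}. Making a function constant on the disks bounded by its contractible level curves is the counterpart, for functions, of Zapolsky's removal of contractible boundary components from a subsurface \cite{Z_genus}, \cite{Z_torus}. A similar decomposition of a function occurs in the uniqueness theorem for spectral invariants in \cite{HLS}. Lemma \ref{lemma_sphere} is a special case of the stem argument of \cite{EP}, and the counterexample for $r>\frac14$ is the large disk of \cite{MZ}. What we add is the observation that one regular level set decides the comparison, so that neither functional has to be computed.
\end{rem}

\section{Admissible functionals on an annulus}\label{section_unique}

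We use the following standard consequences of the Schoenflies theorem. A contractible circle in $U_r$ bounds a unique disk, and two disks with disjoint boundaries are nested or disjoint. Two disjoint non-contractible circles bound an annulus diffeomorphic to $S^1\times[0,1]$. An open annulus stays connected when finitely many disjoint disks are removed from it.

\begin{prf}[of Proposition \ref{prop_unique}]
Suppose that $\rho_1,\rho_2$ are admissible and $\rho_1(f)<\rho_2(f)$. By `Continuity' we may take $f$ smooth. Sard's theorem gives a regular value $c\neq0$ of $f$ with
$$\rho_1(f)<c<\rho_2(f)\,.$$
The set $f^{-1}(c)$ is compact, so it is a finite, possibly empty, union of disjoint circles. Among the disks bounded by the contractible ones, let $D_1,\dots,D_n$ be those which are maximal under inclusion. They are pairwise disjoint.

\tb{Flattening the disks.} Choose a smooth nondecreasing $\phi\fc\R\to\R$ with $\phi(0)=0$ and $\phi=c$ near $c$, uniformly so close to the identity that $\rho_1(\phi\circ f)<c<\rho_2(\phi\circ f)$. The function $\phi\circ f$ equals $c$ near each $\partial D_k$. We can therefore replace it by $c$ on $D_1,\dots,D_n$, one disk at a time, keeping it smooth. By `Disks', the resulting function $g$ still satisfies
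\begin{equation}\label{eq_gap}
\rho_1(g)<c<\rho_2(g)\,.
\end{equation}

\tb{Finding an exact circle.} Take $s\in(0,r)$ such that $f$ is supported in $U_s$. List the non-contractible components of $f^{-1}(c)$, together with the two circles $S^1\times\{\pm s\}$, from bottom to top as $C_0,\dots,C_m$. Since $l(C_0)=-s$ and $l(C_m)=s$, we have $l(C_i)\leq0\leq l(C_{i+1})$ for some $i$. Let $A\cong S^1\times[0,1]$ be the annulus between $C_i$ and $C_{i+1}$. By the intermediate value theorem, one of its slices $S^1\times\{t\}$ is an exact circle $L$.

\tb{Comparing.} The circles $C_i,C_{i+1}$ are non-contractible and miss every $\partial D_k$, so they miss every $D_k$. Each $D_k$ thus lies in $\Int A$ or outside $A$, and $W=\Int A-\bigcup_kD_k$ is connected. As $W$ does not meet $f^{-1}(c)$, either $f>c$ on $W$ or $f<c$ on $W$. Now $g=\phi\circ f$ on $W$ and $g=c$ on the disks. Hence $g\geq c$ on $\Int A$ or $g\leq c$ on $\Int A$, and by continuity the same inequality holds on $L\subset A$. By `Circles', $\rho_1(g)\geq c$ in the first case and $\rho_2(g)\leq c$ in the second. Both contradict \eqref{eq_gap}. \qed
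\end{prf}

\section{Proof of the main result}\label{section_main}

\subsection{Values on disks and circles}

We need two classical facts about Hamiltonian isotopies of surfaces.
\begin{itemize}
\item[(A)] If $C_t$, $t\in[0,1]$, is a smooth family of oriented circles in $T^*S^1$ and $\int_{C_t}p\,dq$ is constant, then a compactly supported Hamiltonian isotopy carries $C_0$ to $C_1$.
\item[(B)] Two disks of equal area in $S^2$ are related by a Hamiltonian diffeomorphism. In particular, a disk of area less than $\frac12$ is displaceable, since a round one is.
\end{itemize}
Fact (A) is the extension of exact Lagrangian isotopies; see \cite[Lemma 2.3]{AS} and its proof. The isotopy is exact because its deformation $1$-form has integral $\frac d{dt}\int_{C_t}p\,dq=0$ over $C_t$. Fact (B) is the usual consequence of Moser's argument; see \cite[Appendix A]{AS}.

\begin{lemma}\label{lemma_cylinder}
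Let $f\in C_c(T^*S^1)$. (i) If $f$ is supported in a disk $D$, then $\eta_0(f)=0$. (ii) If $f$ equals a constant $c$ on an exact circle $L$, then $\eta_0(f)=c$.
\end{lemma}

\begin{prf}
The translation $T_a(q,p)=(q,p+a)$ changes $\int_Cp\,dq$ by $a\int_Cdq$. This is $0$ if the circle $C$ is contractible, and $a$ otherwise.

(i) Choose $a$ with $T_a(D)\cap Z=\varnothing$. Fact (A), applied to $T_{ta}(\partial D)$, gives $\psi$ with $\psi(\partial D)=T_a(\partial D)$, and so $\psi(D)=T_a(D)$. Then $f\circ\psi^{-1}=0$ on $Z$, and `Invariance' and `Lagrangian' give $\eta_0(f)=0$.

(ii) Each of $Z$ and $L$ bounds an annulus together with $S^1\times\{R\}$ for large $R$, so there is a smooth family of circles $C_t$ from $Z$ to $L$. The family $T_{-l(C_t)}(C_t)$ has the same ends and consists of exact circles. Fact (A) gives $\psi$ with $\psi(Z)=L$, whence $\eta_0(f)=\eta_0(f\circ\psi)=c$. \qed
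\end{prf}

\begin{lemma}\label{lemma_sphere}
If $F\in C(S^2)$ equals a constant $c$ on the boundary of a disk $B$ of area $\frac12$, then $\zeta(F)=c$.
\end{lemma}

\begin{prf}
The function $F$ is a uniform limit of sums $c+F_1+F_2$, where $F_1,F_2$ are smooth and compactly supported in $\Int B$ and $S^2-B$, respectively. Each support lies in a disk of area less than $\frac12$, so $\zeta(F_1)=\zeta(F_2)=0$ by (B) and `Vanishing'. The three summands Poisson commute, hence $\zeta(c+F_1+F_2)=c$, and we pass to the limit. \qed
\end{prf}

\subsection{Proof of Theorem \ref{thm_main}}

\emph{The case $r>\frac14$.} The open rectangle $(0,1)\times(-r,r)\subset U_r$ has area greater than $\frac12$. It therefore contains a disk $D$ of area $\frac12$, and a larger disk $D'$ with $D\subset\Int D'$. Take $f$ supported in $D'$ and equal to $1$ on $D$. Then $\eta_0(f)=0$ by Lemma \ref{lemma_cylinder}(i), while $\zeta_r(f)=1$ by Lemma \ref{lemma_sphere}.

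\emph{The case $r\leq\frac14$.} Let $\rho$ be either $\zeta_r$ or the restriction of $\eta_0$ to $C_c(U_r)$. By Proposition \ref{prop_unique} it is enough to show that $\rho$ is admissible. Since $j_!$ is linear and preserves order, norm, smoothness and Poisson brackets, $\rho$ is monotone, Lipschitz and strongly quasi-additive in both cases. This gives `Continuity'.

\tb{Disks}: let $f,g,D$ be as in Definition \ref{def_admissible}(iii), and put $u=f-g$. As $u$ is supported in $D$ and $g$ is constant there, $\{g,u\}=0$ and $\rho(f)=\rho(g)+\rho(u)$. We have $\eta_0(u)=0$ by Lemma \ref{lemma_cylinder}(i). Also $\zeta_r(u)=0$ by (B) and `Vanishing', because
$$\area(j(D))<2r\leq\tfrac12\,.$$
This is the only use of the bound on $r$.

\tb{Circles}: let $L\subset U_r$ be an exact circle. We first check that $j(L)$ bisects the area of the sphere. Write $L-Z=\partial\Sigma$ for a smooth integral $2$-chain $\Sigma$ in $U_r$. By Stokes' theorem its signed area is $l(L)=0$. Let $B,B_0\subset S^2$ be the disks with oriented boundaries $j(L),j(Z)$. Then $B-B_0-j(\Sigma)$ is an integral cycle, so its signed area $\area(B)-\frac12$ is an integer. Thus $\area(B)=\frac12$.

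Lemmas \ref{lemma_cylinder}(ii) and \ref{lemma_sphere} now show that $\rho$ takes the value $c$ on any function equal to $c$ on $L$. Given $f\in C_c(U_r)$, choose $h\in C_c(U_r)$ equal to the constant $\min_Lf$ on $L$. The function $\min(f,h)$ equals the same constant on $L$, so
$$\rho(f)\geq\rho\big(\min(f,h)\big)=\min_Lf\,.$$
Replacing minima by maxima gives $\rho(f)\leq\max_Lf$. Hence $\rho$ is admissible, and the theorem follows. \qed

\begin{rem}
The verification for $\eta_0$ is equally valid for $r=\infty$, so $\eta_0$ is determined by its five properties in subsection \ref{section_functionals}. Applied to $f\mapsto\cH(f\circ T_{-a})(a)$ for each $a\in\R$, this also recovers the uniqueness in the axiomatic description of $\cH$ given in \cite[Lemma 1.3]{MZ}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Aarnes} J.~F.~Aarnes, \emph{Quasi-states and quasi-measures}, Adv. Math. \tb{86} (1991), 41--67.

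\bibitem{AS} M.~Akveld, D.~Salamon, \emph{Loops of Lagrangian submanifolds and pseudoholomorphic discs}, Geom. Funct. Anal. \tb{11} (2001), 609--650; arXiv:math/0003079.

\bibitem{EP} M.~Entov, L.~Polterovich, \emph{Quasi-states and symplectic intersections}, Comment. Math. Helv. \tb{81} (2006), 75--99; arXiv:math/0410338.

\bibitem{EP_rigid} M.~Entov, L.~Polterovich, \emph{Rigid subsets of symplectic manifolds}, Compos. Math. \tb{145} (2009), 773--826.

\bibitem{HLS} V.~Humili\`ere, F.~Le~Roux, S.~Seyfaddini, \emph{Towards a dynamical interpretation of Hamiltonian spectral invariants on surfaces}, Geom. Topol. \tb{20} (2016), 2253--2334.

\bibitem{Monzner} A.~Monzner, \emph{Partial quasi-morphisms and symplectic quasi-integrals on cotangent bundles}, dissertation, TU Dortmund, 2012.

\bibitem{MVZ} A.~Monzner, N.~Vichery, F.~Zapolsky, \emph{Partial quasi-morphisms and quasi-states on cotangent bundles, and symplectic homogenization}, J. Mod. Dyn. \tb{6} (2012), 205--249.

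\bibitem{MZ} A.~Monzner, F.~Zapolsky, \emph{A comparison of symplectic homogenization and Calabi quasi-states}, J. Topol. Anal. \tb{3} (2011), 243--263. Statement numbers refer to arXiv:1008.2449.

\bibitem{Viterbo} C.~Viterbo, \emph{Symplectic homogenization}, J. \'Ec. polytech. Math. \tb{10} (2023), 67--140; arXiv:0801.0206.

\bibitem{Z_genus} F.~Zapolsky, \emph{Isotopy-invariant topological measures on closed orientable surfaces of higher genus}, arXiv:0903.2659.

\bibitem{Z_torus} F.~Zapolsky, \emph{Reeb graph and quasi-states on the two-dimensional torus}, arXiv:0910.2037.

\end{thebibliography}

\end{document}
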